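\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{\sf id}}
\newcommand{\ev}{\operatorname{\sf ev}}
\newcommand{\ch}{\operatorname{\sf ch}}
\newcommand{\hocolim}{\operatorname{\sf hocolim}}
\newcommand{\bu}{\bullet}

\title{Hochschild-Witt homology and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

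\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Topological Hochschild Homology is defined over the sphere spectrum, and yet in positive characteristic it can be computed by linear algebra. This is the first comparison theorem of Kaledin \cite[Proposition 11.11]{K1}. Take a perfect field $k$ of characteristic $p$, a $k$-algebra $A$ and an $A$-bimodule $M$. Apply the polynomial Witt vectors functor $W$ to each term $M \otimes A^{\otimes n}$ of the Hochschild complex. This gives the Hochschild-Witt complex $WCH(A,M)$, and the theorem says that its stabilization with respect to $M$ is $THH(A,M)$.

But $THH(A,M)$ is itself a stabilization. By Dundas and McCarthy \cite{DM}, it is obtained from the reduced $K$-theory $\wK(A,M)$ of maps $P \to P \otimes_A M$, with $P$ a finitely generated projective $A$-module. Our goal is to lift the comparison theorem from $THH$ to $K$-theory. We do it with no stabilization and no assumptions on $A$ or $M$, and in a form that also computes the usual $K$-groups of $A$.

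The formula remains the same, and only the Witt vectors have to be changed. Say that an $r \times r$ matrix with entries in a vector space $V$ is {\em irreducible} if none of its $GL_r(k)$-conjugates is block triangular. The group $W^{rat}(V)$ of {\em rational Witt vectors} is the free abelian group on the conjugacy classes of non-zero irreducible matrices. The groups $W^{rat}(M \otimes A^{\otimes n})$ form a complex $W^{rat}CH(A,M)$, and we show that there is a natural map
$$
\ch:\wK(A,M) \to W^{rat}CH(A,M)
$$
that is an isomorphism after $p$-adic completion. If $k$ is algebraic over $\Ff_p$, it suffices to localize at $p$. Both assumptions on $k$ are necessary. There is also a characteristic polynomial map $W^{rat} \to W$, and if we compose with it and stabilize, we get back the isomorphism of \cite{K1}.

The main point is that the comparison holds {\em with supports} (Theorem~\ref{main.thm}). A square matrix $f$ over $M \otimes A^{\otimes n}$ has a product $\mu(f)$, a matrix over $M$. Imposing a suitable condition on $\mu(f)$ cuts out a subcomplex in $W^{rat}CH(A,M)$, and this subcomplex computes the $K$-theory of the maps $P \to P \otimes_A M$ that satisfy the condition.

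Here is the most important case. Let $A$ be any associative unital algebra over $k=\Ff_p$. Let $Z_n(A)$ be the free abelian group on the conjugacy classes of irreducible matrices $f$ over $A^{\otimes (n+1)}$ such that
$$
\mu(f)^{N+1} = \mu(f)^N \neq 0 \qquad \text{for } N \gg 0.
$$
With the Hochschild differential, these groups form a complex $Z(A)$, and we prove in Theorem~\ref{K.thm} that
$$
K_n(A) \otimes \Z_{(p)} \cong H_n(Z(A)) \otimes \Z_{(p)}, \qquad n \geq 0.
$$
On $BGL(A)$, the map is given by the formula for the Dennis trace, except that we do not take the trace of a matrix; we take the sum of its irreducible factors. Matrices with nilpotent $\mu(f)$ compute the groups $NK_{n+1}(A)$ in the same way. If $A$ is commutative, then $Z(A)$ is a simplicial commutative ring. It follows that the $E_\infty$-ring $K(A)_{(p)}$ has a functorial strictly commutative model, and its homotopy groups carry divided powers (Corollary~\ref{mult.corr}).

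\medskip

Let us say how this relates to earlier work. Lindenstrauss and McCarthy \cite{LM} identified the limit of the Taylor tower of $\wK(A,-)$ with a version of $TR$ with coefficients, and proved that the tower converges on connected bimodules. Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP1}, \cite{DKNP2} constructed non-commutative characteristic polynomials, and identified Kaledin's Witt vectors with $\pi_0$ of $TR$. Mao \cite{M1} described Hochschild-Witt homology in terms of equivariant norms. These results concern the completed theories, and they compute $K$-theory only in a nilpotent situation. Mao \cite{M2} has also extended the second comparison theorem of \cite{K1}, on co-periodic cyclic homology, to DG categories. We have nothing to add to that theorem, and we do not discuss the circle action.

That $K(A)_{(p)}$ is represented by {\em some} complex is clear, since it is a module over $K(\Ff_p)_{(p)} \cong \Z_{(p)}$. This gives no formula for the complex. Nor does it give strict commutativity: $THH(\Ff_p)$ is also an $E_\infty$-algebra over $\Z_{(p)}$, and the B\"okstedt generator has no divided powers. An algebraic description of $K$-groups of a different kind, by generators and relations in each degree, is due to Grayson \cite{G2}.

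The tools that we use are not new. Rational Witt vectors go back to Almkvist \cite{Al}. The case $A=k$ of our theorem is Quillen's d\'evissage, and Fonarev and Kaledin \cite{FK} have used the functor $K(k,-)$ to study the B\"okstedt generator. The trace property of $\wK(A,M)$ and its description by a cyclic bar construction are due to Nikolaus, following Goodwillie, see \cite{HNS}. The underlying bisimplicial argument is that of Dennis and Waldhausen \cite{W1}. For compatibility with resolutions of $M$, see \cite{Sa}. Without supports, Theorem~\ref{main.thm} can be assembled from these ingredients. What we add is the version with supports. Our supports are not required to be closed under extensions, and this is what allows us to reach $K(A)$ itself. As far as we know, the complex $Z(A)$ and its consequences are new.

\medskip

The paper is organized as follows. Section 1 lists the facts from $K$-theory that we use as a black box. Section 2 introduces supports and proves three lemmas about them. Section 3 contains the comparison theorem and its relation to $THH$. In Section 4, we apply it to $K(A)$.

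\section{Preliminaries.}

We fix a field $k$. Algebras are associative unital $k$-algebras, bimodules are $k$-central, and $\otimes$ means $\otimes_k$. We denote by $P(A)$ the category of finitely generated projective right $A$-modules. We write $|X_\bu|$ for the homotopy colimit of a simplicial space or spectrum, and we treat groupoids as spaces. We do not distinguish between a simplicial abelian group, its chain complex and the corresponding spectrum.

\subsection{Exact categories.}

For an exact category $\E$, we denote by $K(\E)$ its connective $K$-theory spectrum. Thus $\Omega^\infty\Sigma K(\E) = |iS_\bu\E|$, where $S_q\E$ is the category of flags $X^1 \rightarrowtail \dots \rightarrowtail X^q$ of admissible monomorphisms, and $i$ stands for the isomorphism groupoid. We need the following.

\begin{enumerate}
\item[(K1)] If $\E_\bu \to \E$ is an augmented simplicial exact category, and $|iS_q\E_\bu| \to iS_q\E$ is an equivalence for every $q$, then $|K(\E_\bu)| \cong K(\E)$. This holds because $\Omega^\infty$ commutes with realizations of connective spectra.
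\item[(K2)] {\em Additivity} \cite{Q2}, \cite{W2}. A short exact sequence $F' \rightarrowtail F \twoheadrightarrow F''$ of exact functors gives a homotopy $K(F) \simeq K(F') + K(F'')$.
\item[(K3)] {\em D\'evissage} \cite[\S 5]{Q2}. If $\E$ is abelian and its objects have finite length, then $K(\E) \cong \bigoplus_X K(\End(X))$, where $X$ runs over the isomorphism classes of simple objects.
\item[(K4)] {\em Products} \cite{Ba}. The functor $K$ is lax symmetric monoidal with respect to biexact functors. In particular, $k$-linear exact functors induce maps of $K(k)$-modules.
\end{enumerate}

Say that a full subcategory $\E' \subset \E$ is {\em closed} if it is stable under finite direct sums, admissible subobjects and admissible quotients. It need not be stable under extensions.

\begin{lemma}\label{closed.le}
A closed subcategory $\E' \subset \E$ is an exact category, if we declare a sequence in $\E'$ to be exact when it is exact in $\E$. A flag in $S_q\E$ lies in $S_q\E'$ if and only if its last term lies in $\E'$.
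\end{lemma}

\begin{proof}
The kernel of a composition of admissible epimorphisms is an admissible subobject in its source. The pullback of an admissible epimorphism $Y \twoheadrightarrow Z$ along a map $Z' \to Z$ is an admissible subobject in $Y \oplus Z'$. Thus both constructions preserve $\E'$, and so do the dual ones. This proves the first claim, and the second is clear.
\end{proof}

We will also use the structure of flags in $P(A)$. Every $X \in S_qP(A)$ is a direct sum of flags of the form $0 = \dots = 0 \subset P = \dots = P$. A map from such a flag to a chain $Y^1 \to \dots \to Y^q$ of $A$-modules is the same thing as a map $P \to Y^j$, where $j$ is the first place at which $P$ occurs. Therefore the functor $\Hom(X,-)$ on such chains is exact and commutes with filtered colimits.

\subsection{Division algebras.}

This is the only place where the nature of the field $k$ matters for the proof of the comparison at $p$.

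\begin{lemma}\label{div.le}
Let $k$ be perfect of characteristic $p$, let $D$ be a finite-dimensional division algebra over $k$, and let $j \geq 1$. Then $p$ acts invertibly on $K_j(D)$. If $k$ is algebraic over $\Ff_p$, then $K_j(D)_{(p)}=0$.
\end{lemma}

\begin{proof}
For perfect fields, the first claim is a theorem of Hiller \cite{Hi} and Kratzer \cite{Kr}. In general, the center $k'$ of $D$ is perfect, so its Brauer group has no $p$-torsion, and the index $d$ of $D$ is prime to $p$. Choose a splitting field $k''$ of degree $d$ over $k'$. Extension and restriction of scalars give maps $K_j(D) \to K_j(k'') \to K_j(D)$ whose composition is multiplication by $d$. Thus $K_j(D)_{(p)}$ is a retract of $K_j(k'')_{(p)}$, and the first claim follows. If $k$ is algebraic over $\Ff_p$, then $D$ is a union of finite fields. The group $K_j$ of such a finite field is finite of order prime to $p$ by Quillen \cite{Q1}.
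\end{proof}

\section{$K$-theory with supports.}

\subsection{Loops and supports.}

Fix an algebra $A$ and an $A$-bimodule $M$. A {\em loop} is a pair $\langle P,f \rangle$ of a module $P \in P(A)$ and a map $f:P \to P \otimes_A M$. Loops form an exact category $L(A,M)$, in which a sequence is exact if the underlying sequence of modules is exact. A loop with $P=A^r$ is an $r \times r$ matrix over $M$. Any two maps $u:P \to P'$ and $v:P' \to P \otimes_A M$ define loops
$$
vu = \langle P,v \circ u \rangle, \qquad uv = \langle P',(u \otimes \id) \circ v \rangle,
$$
and we say that these two loops differ by a {\em rotation}.

\begin{defn}
A {\em support} is a closed subcategory $\Ss \subset L(A,M)$ such that for any $u$ and $v$ as above, $vu$ lies in $\Ss$ if and only if $uv$ does.
\end{defn}

Taking $P'=0$, we see that a support contains all the loops $\langle P,0 \rangle$. For any bimodule map $M' \to M$, the preimage of $\Ss$ in $L(A,M')$ is again a support, and we denote it by the same letter.

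\begin{exa}\label{supp.exa}
The whole category $L(A,M)$ is a support. If $M=A$, then loops are endomorphisms, and we have two more supports $nil \subset idem$. The first one is defined by the condition $f^N=0$ for $N \gg 0$, and the second one by $f^{N+1}=f^N$ for $N \gg 0$. Both are obviously closed, and they are invariant under rotations since $(uv)^{N+1} = u(vu)^Nv$. Note that $idem$ is not stable under extensions.
\end{exa}

For any $m \geq 0$, let $L^\Ss_m(A,M)$ be the category of diagrams
\begin{equation}\label{chain.eq}
P_0 \xrightarrow{x_0} P_1 \xrightarrow{x_1} \dots \xrightarrow{x_{m-1}} P_m \xrightarrow{x_m} P_0 \otimes_A M, \qquad P_i \in P(A),
\end{equation}
whose composition lies in $\Ss$. It is exact by Lemma~\ref{closed.le}. These categories form a simplicial exact category: the face $d_i$ omits $P_i$ and composes the adjacent maps, and the degeneracies insert identity maps. For $d_0$, the new last map is $(x_0 \otimes \id) \circ x_m$, and the support condition is preserved because $\Ss$ is invariant under rotations. We define
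$$
\wK^\Ss(A,M) = |K(L^\Ss_\bu(A,M))|,
$$
and we drop $\Ss$ from notation when $\Ss = L(A,M)$. The following lemma shows that this is the usual reduced $K$-theory of the exact category $\Ss = L_0^\Ss(A,M)$.

\begin{lemma}\label{red.le}
The functor $P \mapsto \langle P,0 \rangle$ induces a split exact triangle
$$
K(A) \longrightarrow K(\Ss) \longrightarrow \wK^\Ss(A,M).
$$
\end{lemma}

\begin{proof}
Write $L_m = L_m^\Ss(A,M)$, and let $\ev_i:L_m \to P(A)$ send \eqref{chain.eq} to $P_i$. We first show that for $m \geq 1$, the map
\begin{equation}\label{split.eq}
d_m \times \ev_m:K(L_m) \to K(L_{m-1}) \times K(A)
\end{equation}
is an equivalence. Let $s:L_{m-1} \to L_m$ be the last degeneracy, and let $j(P) \in L_m$ have $P$ in place $m$ and $0$ elsewhere. For any $X \in L_m$, define $X^+$ by replacing $P_m$ with $P_{m-1} \oplus P_m$, with incoming map $(\id,0)$ and outgoing map $(x_mx_{m-1},x_m)$. This does not change the composition of the diagram, so $X^+ \in L_m$. We have functorial exact sequences
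$$
sd_m(X) \rightarrowtail X^+ \twoheadrightarrow j(P_m), \qquad
j(P_{m-1}) \rightarrowtail X^+ \twoheadrightarrow X,
$$
where the last map is $(x_{m-1},\id)$ in place $m$. By (K2), we have $\id \simeq sd_m + j\ev_m - j\ev_{m-1}$ on $K(L_m)$. The right-hand side factors through \eqref{split.eq}, so \eqref{split.eq} has a left inverse. Its composition with $s+j$ is triangular with identities on the diagonal, so it also has a right inverse.

Now let $F_m$ be the fiber of the map $\prod \ev_i:K(L_m) \to K(A)^{m+1}$. The targets form the \v{C}ech nerve of $K(A) \to 0$, whose realization vanishes. Therefore $|F_\bu| \cong \wK^\Ss(A,M)$. By \eqref{split.eq}, all the maps $d_m:F_m \to F_{m-1}$ are equivalences. Then so are the degeneracies $F_0 \to F_m$, and $|F_\bu| \cong F_0$. Finally, $P \mapsto \langle P,0 \rangle$ is a section of $\ev_0$, so $K(\Ss) \cong K(A) \oplus F_0$. The summand $K(A)$ maps to zero in the realization, since the two faces of $j(P) \in L_1$ are $\langle P,0 \rangle$ and $0$.
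\end{proof}

In particular, $\pi_0\wK^\Ss(A,M)$ is generated by the classes of loops in $\Ss$. Loops that differ by a rotation have the same class, since they are the two faces of an object in $L_1$.

\subsection{Resolutions.}

A {\em resolution} of $M$ is a simplicial bimodule $M_\bu$ with an augmentation $M_\bu \to M$ that is a quasiisomorphism. We equip each $M_n$ with the preimage of the support $\Ss$.

\begin{lemma}\label{res.le}
For any resolution $M_\bu \to M$, we have $|\wK^\Ss(A,M_\bu)| \cong \wK^\Ss(A,M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{red.le} and (K1), it suffices to prove that
$$
|iS_qL_0^\Ss(A,M_\bu)| \to iS_qL_0^\Ss(A,M)
$$
is an equivalence for any $q$. Both sides project to $iS_qP(A)$, and we compare the fibers over a flag $X$. Without supports, the map on the fibers is
\begin{equation}\label{hom.eq}
|\Hom(X,X \otimes_A M_\bu)| \to \Hom(X,X \otimes_A M).
\end{equation}
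It is an equivalence because $\Hom(X,X \otimes_A -)$ is exact. The support cuts out a subset in the discrete target of \eqref{hom.eq}, and by definition, it cuts out the preimage of this subset in the source.
\end{proof}

\subsection{The trace property.}

Assume given algebras $A$ and $B$, an $(A,B)$-bimodule $V$ flat over $B$, and a $(B,A)$-bimodule $U$ flat over $A$. For any $P \in P(A)$ and $Q \in P(B)$, a pair of maps
$$
g:Q \to P \otimes_A V, \qquad h:P \to Q \otimes_B U
$$
defines loops $gh \in L(A,V \otimes_B U)$ and $hg \in L(B,U \otimes_A V)$. We say that supports $\Ss$, $\Ss'$ in these two categories {\em match} if for any such pair, $gh \in \Ss$ is equivalent to $hg \in \Ss'$.

\begin{lemma}\label{tr.le}
For any matching supports, there is an equivalence of $K(k)$-modules
$$
\wK^\Ss(A,V \otimes_B U) \cong \wK^{\Ss'}(B,U \otimes_A V),
$$
natural in $V$ and $U$, that sends the class of $gh$ to the class of $hg$.
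\end{lemma}

\begin{proof}
For any $a,b \geq 0$, let $D_{a,b}$ be the category of pairs of diagrams
$$
P_0 \to \dots \to P_a \to Q_0 \otimes_B U, \qquad
Q_0 \to \dots \to Q_b \to P_0 \otimes_A V
$$
such that the resulting loop on $P_0$ lies in $\Ss$. Equivalently, the loop on $Q_0$ lies in $\Ss'$. This is a bisimplicial exact category. Forgetting the modules $Q_i$, resp.\ $P_i$, gives augmentations
$$
D_{a,\bu} \to L_a^\Ss(A,V \otimes_B U), \qquad
D_{\bu,b} \to L_b^{\Ss'}(B,U \otimes_A V).
$$
We claim that both satisfy the assumption of (K1). Then both sides of the desired equivalence are identified with $|K(D_{\bu,\bu})|$, and the claim about classes follows by viewing $\langle g,h \rangle$ as an object in $D_{0,0}$.

By symmetry, it suffices to treat the first augmentation. An object in $S_qL_a^\Ss(A,V \otimes_B U)$ is a diagram
$$
X_0 \to \dots \to X_a \xrightarrow{x} X_0 \otimes_A V \otimes_B U, \qquad X_i \in S_qP(A).
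$$
Let $J$ be the category of triples $\langle Y,g,h \rangle$ of a flag $Y \in S_qP(B)$ and maps $g:Y \to X_0 \otimes_A V$, $h:X_a \to Y \otimes_B U$ whose composition is $x$. The support imposes no condition on such a triple. Thus the homotopy fiber of $iS_qD_{a,b}$ over our object is the groupoid of chains of $b$ composable maps in $J$. Its realization with respect to $b$ is equivalent to the nerve of $J$, and we have to show that this nerve is contractible.

Since $V$ is flat over $B$, Lazard's theorem shows that the chain $X_0 \otimes_A V$ is a filtered colimit of objects of $S_qP(B)$. Therefore the category $I$ of pairs $\langle Y,g \rangle$ is filtered, and the colimit of $Y$ over $I$ is $X_0 \otimes_A V$. Filtered colimits of sets are homotopy colimits, so the map
$$
\hocolim_I \Hom(X_a,Y \otimes_B U) \to \Hom(X_a,X_0 \otimes_A V \otimes_B U)
$$
is an equivalence. The nerve of $J$ is its fiber over $x$.
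\end{proof}

\section{Rational Hochschild-Witt homology.}

\subsection{Rational Witt vectors.}

Let $V$ be a vector space. Objects in $L(k,V)$ are square matrices over $V$, and isomorphisms are conjugations by matrices over $k$. The category is abelian, its objects have finite length, and its simple objects are the irreducible matrices. The endomorphisms of an irreducible matrix $f$ form a finite-dimensional division algebra $D_f$.

\begin{defn}
The group $W^{rat}(V)$ is the free abelian group on the conjugacy classes of non-zero irreducible matrices over $V$. For any square matrix $f$ over $V$, we denote by $[f] \in W^{rat}(V)$ the sum of its non-zero composition factors, counted with multiplicity.
\end{defn}

A support $\Ss \subset L(k,V)$ is stable under all subquotients. Thus it is an abelian category whose simple objects are the irreducible matrices that it contains. By (K3) and Lemma~\ref{red.le}, we have
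\begin{equation}\label{dev.eq}
\wK^\Ss(k,V) \cong \bigoplus_f K(D_f),
\end{equation}
where $f$ runs over the conjugacy classes of non-zero irreducible matrices in $\Ss$. In particular, $\pi_0\wK^\Ss(k,V)$ is the subgroup in $W^{rat}(V)$ spanned by these classes.

For an $r \times s$ matrix $g$ over $V$ and an $s \times t$ matrix $h$ over $V'$, we denote by $g \otimes h$ the $r \times t$ matrix over $V \otimes V'$ with entries $\sum_l g_{il} \otimes h_{lj}$. Every matrix over $V \otimes V'$ has such a factorization, for a large enough $s$. Lemma~\ref{tr.le} with $A=B=k$ provides an isomorphism
$$
W^{rat}(V \otimes V') \cong W^{rat}(V' \otimes V), \qquad [g \otimes h] \mapsto [h \otimes g].
$$
This plays the role of the trace isomorphism for the polynomial Witt vectors.

\subsection{The complex.}

Assume given an algebra $A$, a bimodule $M$ and a support $\Ss \subset L(A,M)$. Denote $C_n = M \otimes A^{\otimes n}$, and let $\mu:C_n \to M$ be the product map. Any square matrix over $C_n$ can be written as $f = f_0 \otimes \dots \otimes f_n$, with rectangular matrices $f_0$ over $M$ and $f_1,\dots,f_n$ over $A$. We then have $\mu(f) = f_0f_1 \cdots f_n$. The functor $L(k,C_n) \to L(A,M)$, $f \mapsto \mu(f)$ is exact and sends rotations to rotations. Therefore the preimage of $\Ss$ is a support in $L(k,C_n)$.

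\begin{defn}
The group $W^\Ss CH_n(A,M) \subset W^{rat}(C_n)$ is spanned by the non-zero irreducible matrices $f$ with $\mu(f) \in \Ss$. We let
\begin{equation}\label{face.eq}
d_i[f_0 \otimes \dots \otimes f_n] =
\begin{cases}
[f_0 \otimes \dots \otimes f_if_{i+1} \otimes \dots \otimes f_n], & i<n,\\
[f_nf_0 \otimes f_1 \otimes \dots \otimes f_{n-1}], & i=n,
\end{cases}
\end{equation}
and we let the degeneracies insert identity matrices. If $\Ss=L(A,M)$, we write $W^{rat}CH_n(A,M)$.
\end{defn}

We need to know that these formulas make sense. Let $M_n = C_n \otimes A$ be the bar resolution of $M$, where $A$ acts on the two outer factors, and the faces multiply adjacent factors.

\begin{lemma}\label{bar.le}
We have $\wK^\Ss(A,M_n) \cong \bigoplus_f K(D_f)$, where $f$ runs over the basis of $W^\Ss CH_n(A,M)$. The formulas \eqref{face.eq} define a simplicial abelian group $W^\Ss CH(A,M)$, and $f \mapsto f \otimes 1$ identifies it with $\pi_0\wK^\Ss(A,M_\bu)$.
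\end{lemma}

\begin{proof}
Apply Lemma~\ref{tr.le} with $B=k$, $V=C_n$ and $U=A$. Then $V \otimes_B U = M_n$ and $U \otimes_A V = C_n$. To check that the supports match, take maps $g:Q \to P \otimes_A C_n$ and $h:P \to Q \otimes A$, and let $v:Q \otimes A \to P \otimes_A M$ be the $A$-linear extension of $\mu \circ g$. The images of $gh$ and $hg$ in $L(A,M)$ are $vh$ and $hv$, and these differ by a rotation. Thus $\wK^\Ss(A,M_n) \cong \wK^\Ss(k,C_n)$, and the first claim is \eqref{dev.eq}.

Taking $P = Q \otimes A$ and $h = \id$, we see that on $\pi_0$, the class $[f]$ corresponds to the class of the matrix $f \otimes 1$ over $M_n$. Let us transport the simplicial structure of $\pi_0\wK^\Ss(A,M_\bu)$ along these isomorphisms. For the degeneracies and the faces $d_i$ with $i<n$, we obviously get the stated formulas. The last face sends $f_0 \otimes \dots \otimes f_n \otimes 1$ to the product
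$$
(f_0 \otimes \dots \otimes f_{n-1} \otimes 1) \cdot f_n
$$
of a matrix over $M_{n-1}$ and a matrix over $A$. A rotation turns it into $f_nf_0 \otimes f_1 \otimes \dots \otimes f_{n-1} \otimes 1$, as required.
\end{proof}

\subsection{Comparison.}

By Lemma~\ref{res.le} and Lemma~\ref{bar.le}, we have a functorial map
\begin{equation}\label{ch.eq}
\ch:\wK^\Ss(A,M) \cong |\wK^\Ss(A,M_\bu)| \to |\pi_0\wK^\Ss(A,M_\bu)| \cong W^\Ss CH(A,M).
\end{equation}

\begin{theorem}\label{main.thm}
Assume given a field $k$, a $k$-algebra $A$, an $A$-bimodule $M$ and a support $\Ss \subset L(A,M)$.
\begin{enumerate}
\item[\rm (i)] The map $\ch$ is the edge map of a first quadrant spectral sequence
$$
E^1_{n,j} = \bigoplus_f K_j(D_f) \Rightarrow \pi_{n+j}\wK^\Ss(A,M),
$$
where $f$ runs over the basis of $W^\Ss CH_n(A,M)$.
\item[\rm (ii)] If $k$ is perfect of characteristic $p$, then $p$ acts invertibly on the fiber of $\ch$, so that $\ch$ is an equivalence after $p$-adic completion. If $k$ is algebraic over $\Ff_p$, then $\ch$ is an equivalence after localization at $p$.
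\item[\rm (iii)] If $k$ is algebraically closed, of any characteristic, then $\ch$ induces an equivalence $\wK^\Ss(A,M) \otimes_{K(k)} \Z \cong W^\Ss CH(A,M)$. For any prime $l$ invertible in $k$, we have an exact triangle
$$
(\wK^\Ss(A,M)/l)[2] \xrightarrow{\beta} \wK^\Ss(A,M)/l \xrightarrow{\ch} W^\Ss CH(A,M)/l,
$$
where $\beta$ is the Bott element.
\item[\rm (iv)] Conversely, take $A=M=k$ and $\Ss=L(k,k)$. If $\ch$ is an equivalence modulo a prime $p$, then $k$ is perfect of characteristic $p$. If it is an equivalence after localization at $p$, then $k$ is algebraic over $\Ff_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take the spectral sequence of the simplicial spectrum $\wK^\Ss(A,M_\bu)$, and use Lemma~\ref{bar.le}.

The fiber of $\ch$ is the realization of a simplicial spectrum with terms $\bigoplus_f \tau_{\geq 1}K(D_f)$. By Lemma~\ref{div.le}, $p$ acts invertibly on each term if $k$ is perfect, and each term is $p$-locally trivial if $k$ is algebraic over $\Ff_p$. Both properties are preserved by homotopy colimits. This proves (ii).

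In (iii), we have $D_f=k$ for all $f$. Then $\wK^\Ss(A,M_n)$ is a free $K(k)$-module, so its tensor product with $\Z = K_0(k)$ is its $\pi_0$. Taking realizations gives the first claim. By Suslin \cite{Su}, the $l$-adic completion of $K(k)$ has homotopy ring $\Z_l[\beta]$, with $\deg\beta=2$. Thus $\Z/l$ is the cone of $\beta$ acting on $K(k)/l$, and the second claim follows from the first.

In (iv), the resolution $M_\bu$ is constant, and the fiber of $\ch$ is $\bigoplus_f \tau_{\geq 1}K(D_f)$. Every simple algebraic extension $k'$ of $k$ occurs among the $D_f$. If the fiber vanishes modulo $p$, then $K_1(k') = (k')^\times$ is uniquely $p$-divisible for all such $k'$. Therefore no extension of $k$ contains a primitive $p$-th root of unity, and every element of $k$ is a $p$-th power. If the fiber is $p$-locally trivial, then moreover $k^\times$ is a torsion group.
\end{proof}

\subsection{Stabilization.}

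Assume that $k$ is perfect of characteristic $p$. Let us check that the case $\Ss = L(A,M)$ of Theorem~\ref{main.thm} is indeed a lifting of Kaledin's theorem. We extend functors of $M$ to simplicial bimodules by applying them termwise and taking the realization. The stabilization of a functor $E$ with $E(0)=0$ is
$$
E^{st}(M) = \hocolim_n \Omega^nE(M \otimes_\Z \widetilde{\Z}[S^n]).
$$

\begin{lemma}\label{conn.le}
For any simplicial bimodule $M$ with $\pi_0M=0$, the map $\ch:\wK(A,M) \to W^{rat}CH(A,M)$ is an equivalence, without any localization.
\end{lemma}

\begin{proof}
The equivalence $\wK(A,C_n \otimes A) \cong \wK(k,C_n)$ is natural in $M$. Thus it suffices to prove that for $j \geq 1$, the functor $\Phi = \pi_j\wK(k,-)$ sends any connected simplicial vector space $V_\bu$ to an acyclic complex. This functor commutes with filtered colimits and vanishes at $0$, and its values are $\Z[1/p]$-modules by \eqref{dev.eq} and Lemma~\ref{div.le}. Therefore it has a left resolution by sums of the reduced functors $V \mapsto \widetilde{\Z}[\Hom(Q,V)][1/p]$, with $Q \in P(k)$. But $\Hom(Q,V_\bu)$ is a connected simplicial $\Ff_p$-vector space, so its reduced homology with coefficients in $\Z[1/p]$ vanishes.
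\end{proof}

We recall the polynomial Witt vectors from \cite{K2} and \cite[Section 11]{K1}. We have $W(V) = \lim_m W_m(V)$, where $W_m(V)$ is the Tate cohomology group $\check{H}^0(\Z/p^m\Z,\widetilde{V}^{\otimes p^m})$ of a flat lifting $\widetilde{V}$ of $V$ to $W_{m+1}(k)$. The trace isomorphism $\tau:W(V \otimes V') \cong W(V' \otimes V)$ shifts the tensor factors cyclically by one step. The Teichm\"uller map $T:V \to W(V)$ sends $v$ to the classes of $\widetilde{v}^{\otimes p^m}$. The Hochschild-Witt complex $WCH(A,M)$ of \cite{K3} has terms $W(C_n)$, and its last face is defined by means of $\tau$.

A matrix $f$ over $V$ is an element in $Q \otimes V \otimes Q^*$ for some $Q \in P(k)$. Let $\chi(f)$ be the image of $T(f)$ under the map
$$
W(Q \otimes V \otimes Q^*) \xrightarrow{\tau} W(V \otimes Q^* \otimes Q) \longrightarrow W(V),
$$
where the second arrow is induced by evaluation. This is a version of the characteristic polynomial of \cite{DKNP1}. Its component in $W_m(V)$ is the class of
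$$
\sum \widetilde{f}_{i_1i_2} \otimes \widetilde{f}_{i_2i_3} \otimes \dots \otimes \widetilde{f}_{i_{p^m}i_1}.
$$
The formula shows that $\chi$ is additive on block triangular matrices, vanishes on zero matrices, and satisfies $\tau\chi(g \otimes h) = \chi(h \otimes g)$. Thus it defines a map of functors $\chi:W^{rat} \to W$ and a map of complexes $\chi:W^{rat}CH(A,M) \to WCH(A,M)$.

\begin{prop}\label{st.prop}
Both maps in the diagram
$$
THH(A,M) \cong \wK^{st}(A,M) \xrightarrow{\ch} W^{rat}CH^{st}(A,M) \xrightarrow{\chi} WCH^{st}(A,M)
$$
are equivalences. For $A=k$, their composition is the Teichm\"uller map of \cite[Proposition 11.11]{K1}.
\end{prop}

\begin{proof}
The identification on the left is the main theorem of \cite{DM}, and $\ch$ is an equivalence by Lemma~\ref{conn.le}. Stabilization commutes with realizations, so for $\chi$, it suffices to treat the case $A=k$, $M=V$.

Let $N_q(V) = |iS_qL_\bu(k,V)|$ be the cyclic nerve of $S_qP(k)$ with coefficients in $V$. We have natural maps
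\begin{equation}\label{N.eq}
N_1(V) \longrightarrow \Omega|N_\bu(V)| = \Omega^\infty\wK(k,V) \xrightarrow{\ch} W^{rat}(V) \xrightarrow{\chi} W(V).
\end{equation}
The composition has a discrete target, and it sends a vertex $f$ to $\chi(f)$. It is therefore the map induced on the cyclic nerve by $T$, and its stabilization is Kaledin's map. The latter is an equivalence by \cite[Proposition 11.11]{K1}.

It remains to recall from \cite{DM} why the first map in \eqref{N.eq} is a stable equivalence. The category $S_qP(k)$ consists of projective modules over the algebra $R_q$ of triangular $q \times q$ matrices. By \cite[Lemma 11.4]{K1}, the stabilization of $N_q(V)$ is $THH(R_q,R_q \otimes V) \cong THH(k,V)^q$. Thus $N^{st}_\bu(V)$ is the bar construction of $THH(k,V)$, and $N_1^{st}(V) \cong \Omega|N^{st}_\bu(V)|$.
\end{proof}

\begin{remark}
The comparison of $W^{rat}$ with $W$ is the only place where we use the results of \cite{K1}, and through them, B\"okstedt periodicity. We do not obtain a new proof of the latter.
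\end{remark}

\section{Algebraic $K$-theory.}

\subsection{Idempotent supports.}

Let $k$ again be any field. Take $M=A$, and consider the supports of Example~\ref{supp.exa}. We define
$$
Z(A) = W^{idem}CH(A,A)/W^{nil}CH(A,A).
$$
Thus $Z_n(A)$ is freely generated by the conjugacy classes of irreducible matrices $f$ over $A^{\otimes(n+1)}$ with $\mu(f)^{N+1}=\mu(f)^N \neq 0$ for $N \gg 0$. To compute a face of $f$, one applies \eqref{face.eq}, takes the composition factors, and discards those whose product is nilpotent. The functor $P \mapsto \langle P,\id \rangle$ gives a functorial map
\begin{equation}\label{K.eq}
K(A) \longrightarrow \wK^{idem}(A,A) \xrightarrow{\ch} W^{idem}CH(A,A) \longrightarrow Z(A).
\end{equation}

\begin{theorem}\label{K.thm}
Let $A$ be any $k$-algebra.
\begin{enumerate}
\item[\rm (i)] If $k$ is algebraic over $\Ff_p$, then for any $n \geq 0$, we have functorial isomorphisms
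$$
K_n(A)_{(p)} \cong H_n(Z(A))_{(p)}, \qquad
NK_{n+1}(A)_{(p)} \cong H_n(W^{nil}CH(A,A))_{(p)}.
$$
The first one is induced by \eqref{K.eq}.
\item[\rm (ii)] If $k$ is perfect of characteristic $p$, then \eqref{K.eq} is an equivalence after $p$-adic completion.
\item[\rm (iii)] If $k$ is algebraically closed, then \eqref{K.eq} induces an equivalence $K(A) \otimes_{K(k)} \Z \cong Z(A)$. For any prime $l$ invertible in $k$, the complex $Z(A)/l$ is the cone of the Bott element acting on $K(A)/l$.
\end{enumerate}
\end{theorem}

\begin{proof}
If an endomorphism $f$ of $P$ satisfies $f^{N+1}=f^N$, then $e=f^N$ is an idempotent that commutes with $f$. The map $f$ is the identity on the image of $e$ and is nilpotent on its kernel. The idempotent does not depend on $N \gg 0$, so the decomposition is preserved by all maps of loops. Therefore we have an equivalence of exact categories
$$
P(A) \times nil \cong idem, \qquad P \times X \mapsto \langle P,\id \rangle \oplus X.
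$$
By Lemma~\ref{red.le}, it follows that $\wK^{idem}(A,A) \cong K(A) \oplus \wK^{nil}(A,A)$. Thus \eqref{K.eq} is the map induced by $\ch$ between the cones of
$$
\wK^{nil}(A,A) \to \wK^{idem}(A,A) \quad\text{and}\quad W^{nil}CH(A,A) \to W^{idem}CH(A,A).
$$
All the claims about $K(A)$ now follow from Theorem~\ref{main.thm} applied to the two supports. Finally, $\pi_n\wK^{nil}(A,A)$ is the reduced $K$-group of nilpotent endomorphisms. By the Fundamental Theorem \cite{G1}, it is isomorphic to $NK_{n+1}(A) = K_{n+1}(A[t])/K_{n+1}(A)$.
\end{proof}

\begin{remark}
Since every ring annihilated by $p$ is an $\Ff_p$-algebra, part (i) applies to all such rings. One cannot do better by choosing another complex. At a prime $l \neq p$, the spectrum $K(\Ff_p)$ is not represented by any complex: complexes are $K(1)$-acyclic, while $K(\Ff_p)$ has a ring map to the $l$-adic completion of $K(\overline{\Ff}_p)$, that is, of connective topological $K$-theory. At $p$, the same fails for the ring $\Z/p^2\Z$, since the first $p$-torsion element in the stable homotopy groups of spheres acts non-trivially on its $K$-groups \cite{An}.
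\end{remark}

\subsection{The Dennis trace.}

The map \eqref{K.eq} was defined by a zigzag, but its restriction to the classifying space of $G=GL_r(A)$ is completely explicit.

\begin{lemma}
The composition $BG \to \Omega^\infty K(A) \to Z(A)$ is homotopic to the simplicial map
$$
(g_1,\dots,g_n) \mapsto [(g_1 \cdots g_n)^{-1} \otimes g_1 \otimes \dots \otimes g_n].
$$
\end{lemma}

\begin{proof}
Write $BG=EG/G$, with $EG_n = G^{n+1}$ and $g_i = h_{i-1}^{-1}h_i$. Send $(h_0,\dots,h_n) \in EG_n$ to the matrix
$$
h_0 \otimes h_0^{-1}h_1 \otimes \dots \otimes h_{n-1}^{-1}h_n \otimes h_n^{-1}
$$
over $M_n = A^{\otimes(n+2)}$. This is a simplicial map, and it lies over the identity matrix over $A$. It is also equivariant, if $G$ acts on matrices by conjugation. Thus it defines a map $EG_{hG} \to |iL_0^{idem}(A,M_\bu)|$ that lifts the map $BG \to iL_0^{idem}(A,A)$ given by the loop $\langle A^r,\id \rangle$. Its composition with the projection to $|\pi_0\wK^{idem}(A,M_\bu)|$ factors through the equivalence $EG_{hG} \to EG/G$. It remains to rotate $h_n^{-1}$ to the front and apply Lemma~\ref{bar.le}.
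\end{proof}

\subsection{Multiplication.}

The Kronecker product of a square matrix over $V$ and a square matrix over $V'$ is a square matrix over $V \otimes V'$. It is exact in each variable, and it vanishes if one of the factors does. Thus it defines a product $W^{rat}(V) \otimes_\Z W^{rat}(V') \to W^{rat}(V \otimes V')$ that is associative, commutative and unital on the nose. For any two algebras $A$, $A'$, it commutes with $\mu$ and with the maps \eqref{face.eq}. The tensor product of two endomorphisms in $idem$ lies in $idem$, and it is nilpotent if one of the factors is nilpotent. Therefore we obtain products
$$
Z_n(A) \otimes_\Z Z_n(A') \to Z_n(A \otimes A'),
$$
and $Z$ becomes a lax symmetric monoidal functor from algebras to simplicial abelian groups. If $A$ is commutative, then $Z(A)$ is a simplicial commutative ring.

\begin{lemma}\label{mult.le}
The map \eqref{K.eq} is a map of lax symmetric monoidal functors from algebras to spectra.
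\end{lemma}

\begin{proof}
The tensor product over $k$ gives biexact functors
$$
L_m^{idem}(A,A^{\otimes(n+2)}) \times L_m^{idem}(A',A'^{\otimes(n+2)}) \to L_m^{idem}(A \otimes A',(A \otimes A')^{\otimes(n+2)})
$$
for all $m \geq 0$ and $n \geq -1$. They are compatible with the simplicial structures and with the augmentation, and they are coherently associative, commutative and unital. The functor $P \mapsto \langle P,\id \rangle$ preserves them. By (K4), $K$ is lax symmetric monoidal, and so are realization and the truncation $\pi_0$ of connective spectra. Thus the first map in \eqref{K.eq} and the first two maps in the zigzag \eqref{ch.eq} are multiplicative. The isomorphism $f \mapsto f \otimes 1$ of Lemma~\ref{bar.le} sends Kronecker products to tensor products of loops, and the projection onto $Z(A)$ is multiplicative by construction.
\end{proof}

\begin{corr}\label{mult.corr}
Let $A$ be a commutative algebra over $k=\Ff_p$.
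\begin{enumerate}
\item[\rm (i)] The $E_\infty$-ring $K(A)_{(p)}$ is functorially equivalent to the one underlying the simplicial commutative ring $Z(A)_{(p)}$.
\item[\rm (ii)] The ring $K_*(A)_{(p)}$ has functorial divided powers on elements of positive even degree, and its elements of odd degree square to $0$. In particular, $x^p$ is divisible by $p$ for any homogeneous $x$ of positive degree.
\item[\rm (iii)] The Frobenius endomorphism of $A$ acts on each of the torsion-free rings $Z_n(A)$ by a lifting of the Frobenius. Thus $Z(A)$ is a simplicial $\delta$-ring.
\end{enumerate}
\end{corr}

\begin{proof}
For (i), combine Theorem~\ref{K.thm} and Lemma~\ref{mult.le}. The properties in (ii) hold for the homotopy ring of any simplicial commutative ring; this goes back to Cartan \cite{Ca}, see also \cite{Ri}.

For (iii), take an $r \times r$ matrix $f$ over the commutative ring $A^{\otimes(n+1)}$ with $\mu(f) \in idem$. Any polynomial representation $\rho$ of $GL_r$ over $\Ff_p$ can be applied to $f$. Since $\mu$ is now a ring map and $\rho$ is multiplicative, we have $\mu(\rho(f)) = \rho(\mu(f)) \in idem$. Thus $\rho \mapsto [\rho(f)]$ is a ring map from the Grothendieck ring of polynomial representations to $Z_n(A)$. By taking characters, its source is the ring of symmetric polynomials in $r$ variables. There we have $(\sum x_i)^p \equiv \sum x_i^p \bmod p$, and the right-hand side is the character of the Frobenius twist. Therefore $[f]^p \equiv [(f_{ij}^p)] \bmod p$. The classes $[f]$ span $Z_n(A)$, and both sides are additive modulo $p$, so we are done.
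\end{proof}

\end{document}
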